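\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{statement}{2ex}{2ex}{\itshape}{}{\bfseries}{:}{.5em}{}
\newtheoremstyle{comment}{2ex}{2ex}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{comment}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof: }}{\qed\par\medskip}

\newcommand{\gen}[1]{\langle k_{#1}\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\emb}{\hookrightarrow}

\begin{document}
\centerline{\Large\bf Traces and the subfunctors of $kR_k$}\vspace{2ex}
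\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For an algebraically closed field $k$ of characteristic $p>0$, Bouc proved that
the subfunctors of the diagonal $p$-permutation functor $kR_k$ correspond to the
sets of isomorphism classes of finite $p$-groups closed under taking subgroups.
We deduce this theorem from two short trace computations, with no induction
theorem and no lifting to characteristic zero. The same computations give a
basis of every evaluation of every subfunctor, and of the simple
subquotients~$S_P$.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. All groups are
finite, and all modules have finite dimension. A $p$-permutation module is a
direct summand of a permutation module; over a $p$-group, such a module is itself
a permutation module. A $p$-permutation $(kH,kG)$-bimodule is {\em diagonal} if it
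is projective on each side (see \cite{BY} and \cite[Section~2]{BYp}). Let
$kT^\Delta(H,G)$ be the split Grothendieck group of these bimodules, and $kR_k(G)$
the Grothendieck group of $kG$-modules for exact sequences, both with scalars
extended to $k$. The rule $[M]([V])=[M\otimes_{kG}V]$ lets each element of
$kT^\Delta(H,G)$ act as a linear map $kR_k(G)\to kR_k(H)$, and this defines the
diagonal $p$-permutation functor $kR_k$. A {\em subfunctor} $F$ of $kR_k$ is a
family of subspaces $F(G)\subseteq kR_k(G)$ preserved by all these maps.

The subfunctors of $kR_k$ were classified by Bouc~\cite{B}. This note gives an
elementary proof of his result, which we state in his notation.

\begin{notation}
The set of isomorphism classes $[P]$ of $p$-groups is written $\cP$, and
$Q\emb P$ means that there is an injective homomorphism from $Q$ to $P$. The class
of the trivial module in $kR_k(P)$ is written $k_P$. It generates a subfunctor
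$\gen{P}$, given by $\gen{P}(G)=kT^\Delta(G,P)(k_P)$.
\end{notation}

\begin{definition}
A set $\cC\subseteq\cP$ is {\em closed} if $[Q]\in\cC$ whenever $Q\emb P$ for some
$[P]\in\cC$.
\end{definition}

\begin{theorem}[{Bouc \cite[Theorem 1.3]{B}}]\label{main}
Order by inclusion the set $\cL$ of subfunctors of $kR_k$ and the set $\cF$ of
closed subsets of $\cP$. The formulas
$$\Psi(F)=\big\{[P]\in\cP\mid k_P\in F(P)\big\},\qquad
\Theta(\cC)=\sum_{[P]\in\cC}\gen{P}$$
define mutually inverse lattice isomorphisms $\Psi:\cL\to\cF$ and
$\Theta:\cF\to\cL$.
\end{theorem}

The substance of the theorem is that a subfunctor is generated by its values at
$p$-groups. In~\cite{B}, this rests on Brauer's induction theorem, the surjectivity
of the decomposition map, a splitting of the identity bimodule of the product of a
$p'$-group and a $p$-group, and a proof that each $F(G)$ is an ideal of $kR_k(G)$.

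We replace these four steps by the following observation. Let $x\in G$ be
$p$-regular, and let $P$ be a Sylow $p$-subgroup of $C_G(x)$. The eigenspaces of $x$
on $kG$ yield a morphism from $G$ to $P$ which reads off the trace of $x$, and a
morphism from $P$ to $G$ which sends $k_P$ to a non-zero multiple of the
characteristic function of the class of $x$. Apart from the facts recalled above,
the only tools are the theorems of Sylow and Wedderburn.

\section{Two morphisms attached to a $p$-regular element}

In this section $G$ is a fixed group.

\begin{notation}
Let $G_{p'}$ be the set of $p$-regular elements of $G$, and $[G_{p'}]$ a set of
representatives of its conjugacy classes. For a $kG$-module $V$ and $a\in kG$, let
$\chi_V(a)\in k$ be the trace of $a$ on $V$. Traces are additive on exact sequences,
so linear extension defines a linear form $\chi_u$ on $kG$ for every $u\in kR_k(G)$.
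\end{notation}

The first lemma is classical (compare \cite[\S18.2]{S}).

\begin{lemma}\label{traces}
If $u\in kR_k(G)$ and $\chi_u$ vanishes on $[G_{p'}]$, then $u=0$.
\end{lemma}

\begin{pf}
Being a class function, $\chi_u$ vanishes on $G_{p'}$. Let $g\in G$ have $p'$-part
$x$. For a large power $q$ of $p$ we have $(g-x)^q=g^q-x^q=0$, so $g-x$ has trace
zero on every module, and $\chi_u(g)=\chi_u(x)=0$. Hence $\chi_u=0$ on $kG$.

Write $u=\sum_S\lambda_S[S]$, where $S$ runs over the simple $kG$-modules up to
isomorphism. By Wedderburn's theorem, the map $kG\to\prod_S\mathrm{End}_k(S)$ is
onto. So for each $S$, some $a\in kG$ has trace $1$ on $S$ and annihilates the other
simple modules. Then $\lambda_S=\chi_u(a)=0$.
\end{pf}

\begin{notation}
Let $x\in G_{p'}$ have order $n$, and choose a Sylow $p$-subgroup $P_x$ of $C_G(x)$.
For each $\zeta\in k$ with $\zeta^n=1$, put
$$e_\zeta=\frac1n\sum_{i=0}^{n-1}\zeta^{-i}x^i\in kG.$$
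\end{notation}

The $e_\zeta$ are orthogonal idempotents with sum $1$, and $xe_\zeta=\zeta e_\zeta$.
They commute with $P_x$. So $e_\zeta kG$ is a direct summand of the
$(kP_x,kG)$-bimodule $kG$, and $kGe_\zeta$ is a direct summand of the
$(kG,kP_x)$-bimodule $kG$. In both cases $kG$ is a permutation bimodule which is free
on each side, so these summands are diagonal $p$-permutation bimodules. We may
therefore define
$$a_x=\sum_\zeta\zeta\,[e_\zeta kG]\in kT^\Delta(P_x,G),\qquad
b_x=\sum_\zeta\zeta^{-1}[kGe_\zeta]\in kT^\Delta(G,P_x).$$
As $|C_G(x):P_x|$ is prime to $p$, we may also define
$$\delta_x=\frac{1}{|C_G(x):P_x|}\,b_x(k_{P_x})\in\gen{P_x}(G).$$

\begin{proposition}\label{key}
Let $x\in G_{p'}$.
\begin{enumerate}
\item For every $u\in kR_k(G)$, we have $a_x(u)=\chi_u(x)\,k_{P_x}$.
\item For $g\in G_{p'}$, the trace $\chi_{\delta_x}(g)$ is $1$ if $g$ is conjugate
to $x$, and $0$ if not.
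\end{enumerate}
\end{proposition}

\begin{pf}
Write $P=P_x$.

1. Let $V$ be a $kG$-module. Then $e_\zeta kG\otimes_{kG}V\cong e_\zeta V$ is the
$\zeta$-eigenspace of $x$ on $V$. The only simple $kP$-module is the trivial one, so
$$a_x([V])=\sum_\zeta\zeta\,\dim_k(e_\zeta V)\,k_P=\chi_V(x)\,k_P.$$

2. The group $\langle x\rangle$ acts on the right on $G/P$ by $tP\cdot x=txP$, and
$kGe_\zeta\otimes_{kP}k\cong k[G/P]e_\zeta$. The trace of $g$ on this module is the
trace of the map $m\mapsto gme_\zeta$ on $k[G/P]$. Since
$\sum_\zeta\zeta^{-1}e_\zeta=x^{-1}$, the value of $\chi_{b_x(k_P)}$ at $g$ is the
trace of the permutation $tP\mapsto gtx^{-1}P$ of $G/P$. In other words, it is the
number of cosets $tP$ such that $t^{-1}gt\in Px$.

As $x$ centralizes $P$, the only $p$-regular element of $Px$ is $x$, so the last
condition means $t^{-1}gt=x$. The number of such cosets is $|C_G(x):P|$ if $g$ is
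conjugate to $x$, and $0$ if not.
\end{pf}

\begin{corollary}\label{expansion}
The elements $\delta_x$, for $x\in[G_{p'}]$, are linearly independent, and every
$u\in kR_k(G)$ satisfies
$$u=\sum_{x\in[G_{p'}]}\chi_u(x)\,\delta_x.$$
\end{corollary}

\begin{pf}
Assertion 2 of Proposition~\ref{key} gives the independence. It also shows that both
sides have the same trace at each element of $[G_{p'}]$, so they are equal by
Lemma~\ref{traces}.
\end{pf}

\begin{remark}
The ingredients of this section have predecessors. The trace of $b_x(k_{P_x})$ is,
up to a non-zero scalar, the reduction modulo $p$ of the function induced from
$\langle x\rangle\times P_x$ in the standard proof of Brauer's induction theorem
(\cite{BT}, \cite[\S10.3]{S}). For $P_x=1$, that function appears in
\cite[Section~6]{B} and \cite[Section~6]{BYp}. The bimodules $kGe_\zeta$ and
$e_\zeta kG$ are obtained by inducing to $G$ those which
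\cite[Section~2]{B} attaches to $\langle x\rangle\times P_x$. The simplification comes
from weighting them by $\zeta^{\mp1}$, so that the pair $(a_x,b_x)$ isolates a single
conjugacy class of $G$.
\end{remark}

\section{Evaluations of the subfunctors}

Proposition~\ref{key} determines any subfunctor from its values at $p$-groups:

\begin{theorem}\label{basis}
Let $F$ be a subfunctor of $kR_k$, and $G$ a group. Then $F(G)$ has as a basis the
elements $\delta_x$, for those $x\in[G_{p'}]$ such that $k_{P_x}\in F(P_x)$.
\end{theorem}

\begin{pf}
If $k_{P_x}\in F(P_x)$, then $\delta_x\in\gen{P_x}(G)\subseteq F(G)$. Conversely, let
$u\in F(G)$. Whenever $\chi_u(x)\neq0$, Assertion 1 of Proposition~\ref{key} gives
$$k_{P_x}=\chi_u(x)^{-1}a_x(u)\in F(P_x).$$
So the expansion of $u$ in Corollary~\ref{expansion} involves only the stated
elements.
\end{pf}

It remains to compare $p$-groups with one another. The next statement is
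\cite[Lemma~2.9]{B}, and we prove it by essentially the same orbit count.

\begin{lemma}\label{pgroups}
Let $P$ and $Q$ be $p$-groups.
\begin{enumerate}
\item If $Q\emb P$, then $k_Q\in\gen{P}(Q)$.
\item If $\gen{P}(Q)\neq0$, then $Q\emb P$.
\end{enumerate}
\end{lemma}

\begin{pf}
1. An embedding of $Q$ in $P$ makes $kP$ a diagonal permutation $(kQ,kP)$-bimodule,
and $[kP](k_P)=k_Q$.

2. Some diagonal $p$-permutation $(kQ,kP)$-bimodule $M$ satisfies $[M](k_P)\neq0$.
Since $Q\times P$ is a $p$-group, $M\cong k\Omega$ for a $(Q,P)$-biset $\Omega$. Both
$Q$ and $P$ act freely on $\Omega$: if $C$ is the stabilizer of a point in either
group, then the trivial $kC$-module is a summand of the projective $kC$-module $M$,
which forces $C=1$.

Now $[M](k_P)=|\Omega/P|\,k_Q$, so $|\Omega/P|$ is prime to $p$, and $Q$ fixes some
orbit $\omega P$. As $P$ acts freely, the equation $q\omega=\omega f(q)$ defines a
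homomorphism $f:Q\to P$. As $Q$ acts freely, $f$ is injective.
\end{pf}

\section{Proof of Theorem~\ref{main}}

By Assertion 1 of Lemma~\ref{pgroups}, $Q\emb P$ implies $\gen{Q}\subseteq\gen{P}$.
Hence $\gen{P}$ depends only on $[P]$, and the set
$\Psi(F)=\{[P]\mid\gen{P}\subseteq F\}$ is well defined and closed. Both $\Psi$ and
$\Theta$ preserve inclusions, so it suffices to show that they are mutually inverse.

Let $F\in\cL$. Clearly $\Theta\Psi(F)\subseteq F$. By Theorem~\ref{basis}, each $F(G)$
is spanned by elements $\delta_x\in\gen{P_x}(G)$ with $[P_x]\in\Psi(F)$. Thus
$\Theta\Psi(F)=F$.

Let $\cC\in\cF$. Clearly $\cC\subseteq\Psi\Theta(\cC)$. If $[Q]\in\Psi\Theta(\cC)$, then
$\gen{P}(Q)\neq0$ for some $[P]\in\cC$. Assertion 2 of Lemma~\ref{pgroups} gives
$Q\emb P$, so $[Q]\in\cC$. Thus $\Psi\Theta(\cC)=\cC$.\qed

\section{Evaluations of the simple functors $S_P$}

We end with a by-product. Let $P$ be a $p$-group. By Lemma~\ref{pgroups}, we have
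$\Psi(\gen{P})=\{[Q]\mid Q\emb P\}$. Removing $[P]$ from this set leaves its largest
proper closed subset. By Theorem~\ref{main}, the latter corresponds to the largest
proper subfunctor $J_P$ of $\gen{P}$. The quotient $S_P=\gen{P}/J_P$ is the simple
functor of \cite[Section~5]{B}.

\begin{corollary}
For any group $G$, the images of the $\delta_x$, for $x\in[G_{p'}]$ with $P_x\cong P$,
form a basis of $S_P(G)$. Thus $\dim_kS_P(G)$ counts the $p$-regular classes of $G$
whose centralizers have Sylow $p$-subgroups isomorphic to $P$.
\end{corollary}

\begin{pf}
By Theorem~\ref{basis}, the $\delta_x$ with $P_x\emb P$ form a basis of $\gen{P}(G)$,
and those among them with $P_x\not\cong P$ form a basis of $J_P(G)$.
\end{pf}

\begin{remark}
This dimension formula is due to Bouc and Y{\i}lmaz \cite[Corollary~6.14]{BYp}. A
second proof, through Cartan matrices and tensor products of induced bimodules,
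occupies Sections 6 and 7 of~\cite{B}.
\end{remark}

\end{document}
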